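\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vphi}{\varphi}
\newcommand{\dashto}{\dashrightarrow}
\newcommand{\lto}{\longrightarrow}
\newcommand{\mcal}{\mathcal}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Finite generation and termination of flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

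\begin{abstract}
Finite generation of divisorial rings produces flips, good minimal models and a locally finite geography of models, and it forces a suitably directed Minimal Model Program to stop. We show that it does not force every Minimal Model Program to stop. We construct a smooth projective fourfold of Picard number $3$ on which every divisorial ring of big divisors is finitely generated, and which carries a big divisor with an infinite sequence of flips. As a consequence, termination fails for log smooth pairs of general type once a single coefficient is allowed to exceed $1$, by however little, even when all adjoint rings remain finitely generated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Minimal Model Program (MMP) comes with two termination problems. The weaker one asks for some choice of extremal rays which leads to a minimal model, and the stronger one asks that every choice does. The weaker problem is governed by finite generation. For adjoint divisors this is the point of view of \cite{CaL12,CoL13}, and for Mori Dream Spaces it goes back to \cite{HK00}.

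Kaloghiros, K\"uronya and Lazi\'c \cite{KKL} showed that this mechanism does not depend on the canonical class. They call a $\Q$-divisor \emph{gen} when all $\Q$-divisors numerically equivalent to it have finitely generated section rings. Given a finitely generated divisorial ring whose support is large enough and has only gen divisors in its interior, they construct a terminating $D$-MMP for each $\Q$-divisor $D$ in that support. In particular, their theory applies to all big $\Q$-divisors on a $\Q$-factorial projective variety $X$ with the following property:
\begin{itemize}
\item[$(*)$] the ring $R(X;B_1,\dots,B_r)$ is finitely generated for all big $\Q$-divisors $B_1,\dots,B_r$ on $X$.
\end{itemize}

Mori Dream Spaces satisfy $(*)$, and so do varieties of Calabi-Yau type \cite[Corollary 3.7]{KKL}. In both classes, every MMP for a big divisor terminates. For the first class this is part of \cite{HK00}. For the second it follows from Hashizume's recent theorem \cite{Has26} that every MMP for a klt pair with big boundary terminates. It is therefore natural to ask whether the stronger termination problem is also governed by finite generation.

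The goal of this paper is to show that it is not. Our main result is the following.

\begin{thm}\label{thm:main}
There exist a smooth projective fourfold $X$ with $\Pic(X)\simeq\Z^3$ and a big divisor $D$ on $X$ with the following properties:
\begin{enumerate}
\item $X$ satisfies $(*)$, and every $\Q$-divisor on $X$ is gen,
\item every big $\R$-divisor on $X$ has an optimal model on which it is semiample, and for $D$ such a model is given by one divisorial contraction,
\item there is an infinite sequence of $D$-flips
$$X=X_0\dashto X_1\dashto X_2\dashto\cdots,$$
in which all $X_k$ are projective, $\Q$-factorial, Gorenstein and terminal, and $D$ has degree $-1$ on every flipping curve.
\end{enumerate}
\end{thm}

The variety $X$ is an explicit conic bundle over $\PS^1\times\PS^2$, and we determine the geography of its big cone in Theorem \ref{thm:geography}. The Picard number is the smallest possible by Theorem \ref{thm:ranktwo}, and products give examples in all dimensions at least $4$. The divisor $D$ may be replaced by an adjoint divisor which only just fails to be log canonical.

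\begin{cor}\label{cor:pair}
The fourfold $X$ contains a smooth prime divisor $Z$ with the following property. For every rational $\varepsilon>0$ there is an ample $\Q$-divisor $A\geq0$ such that $Z+A$ has simple normal crossings support, $\lfloor Z+A\rfloor=Z$, and for $\Delta=(1+\varepsilon)Z+A$ we have:
\begin{enumerate}
\item $K_X+\Delta$ is big and has an optimal model on which it is semiample,
\item $R(X;K_X+\Delta+A_1,\dots,K_X+\Delta+A_r)$ is finitely generated for all nef $\Q$-divisors $A_1,\dots,A_r$,
\item there is an infinite sequence of $(K_X+\Delta)$-flips.
\end{enumerate}
\end{cor}

The termination conjecture itself concerns log canonical pairs, and it is neither proved nor disproved here. Our results show that termination is not a formal consequence of finite generation, the existence of good models and local finiteness of the geography, even for big divisors. They also show that the bound on the coefficients cannot be relaxed in the known termination theorems for log canonical pairs: those with an ample divisor in the boundary \cite{Ter26}, and those of dimension four \cite{OAI26c}. The distinction between the two termination problems has gained weight now that proofs of the existence of minimal models and of abundance have been announced in all dimensions \cite{OAI26a,OAI26b}. None of these recent results is used in our proofs.

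The construction draws on several earlier ideas. Infinite sequences of flops were found by Reid \cite{Rei83}, and the Calabi-Yau threefold we start from is discussed by Kawamata \cite[Example 3.8]{Kaw97}. There, a divisor which is negative along the whole sequence is not pseudo-effective. Lesieutre \cite{Les14} found a pseudo-effective $\R$-divisor with an infinite sequence of flips, and he obtained a big divisor with non-closed diminished base locus by passing to a $\PS^1$-bundle, a device which goes back to Cutkosky \cite{Cut86}. In such examples finite generation fails inside the big cone. The new point here is to replace the $\PS^1$-bundle by a conic bundle in which the threefold is an anticanonical bisection. This does not raise the Picard number, and only one half of the effective cone of the threefold extends to the fourfold. As a result, Reid's divisor becomes big, while the chambers accumulate only at the boundary of the big cone.

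The paper is organised as follows. Section \ref{sec:prelim} fixes the notation and describes the toric flip which is the local model for all our flips. In Section \ref{sec:models} we construct $X$ and its models. In Section \ref{sec:fingen} we prove finite generation, by filtering sections according to their order of vanishing along the bisection. Section \ref{sec:MMP} contains the proofs of the results stated above. It ends with a further consequence: although all divisors on $X$ are gen, one effective divisor has no optimal model.

\section{Preliminary results}\label{sec:prelim}

All varieties are defined over $\C$. When two varieties are isomorphic in codimension $1$, we identify their divisors and use the same letter for a divisor and for its strict transform.

\subsection*{Divisorial rings}
For $\Q$-Cartier divisors $D_1,\dots,D_r$ on a normal projective variety $X$, we write
$$R(X;D_1,\dots,D_r)=\bigoplus_{n\in\N^r}H^0(X,n_1D_1+\dots+n_rD_r).$$
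Finite generation of this ring is unaffected if the $D_i$ are replaced by positive rational multiples \cite[Lemma 3.1]{KKL}. By a theorem of Zariski, it holds when all $D_i$ are semiample, see \cite[Lemma 2.8]{HK00}.

If $\Gamma$ is a prime divisor over $X$, then $o_\Gamma(D)$ is the infimum of $\mult_\Gamma D'$ over all effective $D'\sim_\R D$. If $X$ is $\Q$-factorial, the $D_i$ are big and $R(X;D_1,\dots,D_r)$ is finitely generated, then $\sum\R_+D_i$ has a finite rational polyhedral subdivision on whose cones all functions $o_\Gamma$ are linear; see \cite[Theorem 4.1]{ELMNP} and \cite[Theorem 3.2]{KKL}.

We use Kawamata-Viehweg vanishing in the following form: if $X$ is projective and klt, and $L$ is a nef and big $\Q$-Cartier Weil divisor, then $H^1(X,K_X+L)=0$ \cite[Theorem 1-2-5, Remark 1-2-6]{KMM}.

\subsection*{Models}

\begin{dfn}
Let $X$ be a $\Q$-factorial projective variety and let $D$ be an $\R$-divisor on $X$.
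\begin{enumerate}
\item A \emph{$D$-flip} is a diagram $X\lto W\longleftarrow X^+$ of small birational morphisms of normal projective varieties, where the first morphism contracts precisely the curves in an extremal ray, $X^+$ is $\Q$-factorial, $-D$ is ample over $W$ on $X$, and $D$ is ample over $W$ on $X^+$.
\item A birational contraction $\vphi\colon X\dashto Y$ to a $\Q$-factorial projective variety is \emph{$D$-nonpositive} if, on a common resolution, the pullback of $D$ is the sum of the pullback of $\vphi_*D$ and an effective divisor $E$ which is exceptional over $Y$. It is an \emph{optimal model} of $D$ if moreover $\vphi_*D$ is nef and every $\vphi$-exceptional divisor appears in $E$.
\end{enumerate}
\end{dfn}

By the Negativity lemma, a $D$-flip is $D$-nonpositive.

\subsection*{A toric flip}
Fix an integer $m\geq2$, and let $\C^*$ act on $\C^5$ with coordinates $(s_0,s_1,u_0,u_1,y)$ and weights $(1,1,-1,-1,-m)$. Let $T_0$ be the affine quotient, and set
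$$T=\{(s_0,s_1)\neq0\}/\C^*,\qquad T^+=\{(u_0,u_1,y)\neq0\}/\C^*.$$
The morphisms $T\lto T_0\longleftarrow T^+$ are isomorphisms away from the vertex of $T_0$, and their fibres over the vertex are $\PS^1$ and $\PS(1,1,m)$. The variety $T$ is the total space of $\OO_{\PS^1}(-1)^{\oplus2}\oplus\OO_{\PS^1}(-m)$. The variety $T^+$ has one singular point, of type $\frac1m(1,1,-1,-1)$. This point is Gorenstein and terminal, since every nontrivial element of the group has age $2$.

The divisor $\{y=0\}$ on $T^+$ is smooth, misses the singular point and is ample over $T_0$. On $\{y=0\}$, the diagram restricts to the two small resolutions of the threefold node.

\begin{lem}\label{lem:flip}
Let $g\colon X\lto W$ be a birational morphism of normal projective fourfolds, and let $Z$ be a smooth prime divisor contained in the smooth locus of $X$. Let $L$ be a Weil divisor on $X$, and let $m\geq2$. Assume that the exceptional locus of $g$ is a disjoint union of smooth rational curves $C\subseteq Z$, each of which satisfies
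$$N_{C/Z}\simeq\OO_C(-1)^{\oplus2},\qquad Z\cdot C=-m,\qquad L\cdot C=1.$$

Then the algebra $\bigoplus_{j\geq0}g_*\OO_X(jZ)$ is finitely generated. If $X^+$ denotes its $\Proj$, then near each point $g(C)$ the diagram $X\lto W\longleftarrow X^+$ is an \'etale base change of $T\lto T_0\longleftarrow T^+$, and $Z$ is the pullback of $\{y=0\}$.
\end{lem}

\begin{proof}
Fix $C$, and let $V$ be an affine neighbourhood of $o=g(C)$ such that $U=g^{-1}(V)$ is smooth and contains no other exceptional curve. We shrink $V$ around $o$ when necessary. The ideal sheaf $I$ of $C$ fits into the exact sequence
$$0\lto\OO_C(m)\lto I/I^2\lto\OO_C(1)^{\oplus2}\lto0.$$
Hence $I^j/I^{j+1}=\Sym^j(I/I^2)$ is a sum of line bundles of degree at least $j$. By the theorem on formal functions, $H^1(U,I^a\otimes\mcal L)=0$ for all $a\geq0$ and all line bundles $\mcal L$ with $\mcal L\cdot C\geq-1$.

We use this vanishing to lift sections. First, a nowhere vanishing section of $\OO_C(Z+mL)$ lifts to $U$. Thus we may assume that $Z$ is the zero divisor of a section $y\in H^0(U,-mL)$. Second, a basis of $H^0(C,L)$ lifts to sections $s_0,s_1\in H^0(U,L)$, which we may assume to have no common zero. Third, both maps
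$$H^0\big(U,I(-L)\big)\lto H^0\big(C,(I/I^2)(-L)\big)\lto H^0(C,\OO_C^{\oplus2})$$
are surjective, and we lift a basis of the last space to sections $u_0,u_1$.

These five sections define a morphism $U\lto T$. It maps $C$ isomorphically onto the zero section and induces an isomorphism of conormal bundles, so it is an isomorphism of formal neighbourhoods. By formal functions again, the induced morphism $V\lto T_0$ is an isomorphism on completed local rings at $o$. We may therefore assume that it is \'etale, and that $o$ is the only preimage of the vertex. The morphism $U\lto V\times_{T_0}T$ is then \'etale and bijective, hence an isomorphism. The lemma follows by flat base change.
\end{proof}

\section{Geography of the fourfold}\label{sec:models}

In this section we construct $X$. We first recall the birational geometry of its anticanonical divisor, and then extend the flops of this divisor to $X$ one at a time.

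\subsection*{The construction}
Let $B=\PS^1\times\PS^2$, and consider the $\PS^2$-bundle
$$P=\Proj_B\Sym\big(\OO_B^{\oplus2}\oplus\OO_B(2,3)\big).$$
Denote by $L_0$ and $H$ the pullbacks of the hyperplane classes of $\PS^1$ and $\PS^2$, and by $L_1$ the tautological class, which is basepoint free. The third summand gives a section of $L_1-2L_0-3H$. Its zero divisor is $Q=\PS^1\times\PS^1\times\PS^2$, and $L_0,L_1,H$ restrict to the three hyperplane classes of $Q$. We have $-K_P\sim Q+2L_0+2L_1+3H$.

Let $X$ be a general member of the very ample linear system $|2L_0+2L_1+3H|$, let $\pi\colon X\lto B$ be the projection, and set $Z=X\cap Q$. Then $X$ is a smooth fourfold, the general fibre of $\pi$ is a conic, and $\pi_*\OO_X=\OO_B$. The divisor $Z$ is a general hypersurface of degree $(2,2,3)$ in $Q$, and
$$K_X+Z\sim0.$$
By the Lefschetz theorem, $L_0,L_1,H$ form a basis of both $\Pic(X)$ and $\Pic(Z)$. We identify these two groups by restriction.

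Another basis is $Z,L_0,H$. For a real class $\alpha$ we write
$$\alpha=\ell(\alpha)Z+p(\alpha)L_0+q(\alpha)H.$$
Since $L_1=Z+2L_0+3H$, we may extend the notation $L_0,L_1$ by setting
\begin{equation}\label{eq:Lk}
L_k=kZ+(k+1)L_0+\tfrac32k(k+1)H\qquad\text{for }k\geq0.
\end{equation}
Comparing coefficients gives
\begin{align}
L_k+L_{k+2}&=2L_{k+1}+3H,\label{eq:rec}\\
(k+1)L_{k+1}&=Z+(k+2)L_k+\tfrac32(k+1)(k+2)H.\label{eq:key}
\end{align}
By \eqref{eq:rec}, the classes $L_k,L_{k+1},H$ form a basis of $\Pic(X)$ for each $k$. Define the cones
$$\mcal N_k=\R_+L_k+\R_+L_{k+1}+\R_+H,\qquad\mcal D_k=\R_+L_k+\R_+L_{k+1}+\R_+Z,$$
and set $\mcal N=\bigcup_{k\geq0}\mcal N_k$. From \eqref{eq:Lk} we obtain
\begin{equation}\label{eq:ineq}
0\leq\ell\leq p\quad\text{and}\quad q\geq\tfrac32kp\qquad\text{on }\mcal N_k.
\end{equation}
The classes $Z,L_0,H$ are effective and span $N^1(X)_\R$, so every class with $\ell,p,q>0$ is big. In particular, $L_k$ is big for $k\geq1$, and so is every $\alpha\in\mcal N$ with $\ell(\alpha)>0$.

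\subsection*{Flops of the anticanonical divisor}
The following lemma is well known, cf.\ \cite[Example 3.8]{Kaw97}. We include the proof for completeness.

\begin{lem}\label{lem:Z}
There is a sequence of flops $Z=Z_0\dashto Z_1\dashto\cdots$ such that:
\begin{enumerate}
\item $Z_k$ is a smooth hypersurface of degree $(2,2,3)$ in $\PS^1\times\PS^1\times\PS^2$, with hyperplane classes $L_k,L_{k+1},H$,
\item the curves on $Z_k$ on which both $L_{k+1}$ and $H$ have degree zero are $54$ disjoint smooth rational curves $C$, with normal bundle $\OO_C(-1)^{\oplus2}$ and with $L_k\cdot C=1$, and $Z_k\dashto Z_{k+1}$ is their flop,
\item a real class $\alpha$ lies in $\mcal N$ if and only if $\ell(\alpha)\geq0$ and $\alpha$ is effective on $Z$; in particular, $\mcal N$ is convex.
\end{enumerate}
\end{lem}

\begin{proof}
Write the equation of $Z$ as $a_0x_0^2+a_1x_0x_1+a_2x_1^2$, where $x_0,x_1$ are coordinates on the first factor, and the $a_i$ are general forms of degree $(2,3)$ on the product of the other two. The projection $\rho\colon Z\lto\PS^1\times\PS^2$ has degree $2$. Its positive dimensional fibres lie over the $54$ points where the three divisors $\{a_i=0\}$ meet, transversally. The normal bundle of such a fibre is the kernel of $(x_0^2,x_0x_1,x_1^2)\colon\OO_{\PS^1}^{\oplus3}\lto\OO_{\PS^1}(2)$, which is $\OO_{\PS^1}(-1)^{\oplus2}$.

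The covering involution $\iota$ of $\rho$ acts regularly on the Stein factorisation of $\rho$, so it is an isomorphism in codimension $1$. It fixes $L_1$ and $H$, and
$$L_0+\iota^*L_0=\rho^*\rho_*L_0=2L_1+3H.$$
Thus $\iota^*L_0=L_2$ by \eqref{eq:rec}. This class is negative on the $54$ curves, so $\iota$ is their flop. Let $Z_1$ be the target of $\iota$, with the two factors $\PS^1$ interchanged. Since $Z$ is general, the same argument applies to $Z_1$, and (1) and (2) follow by induction.

Every class in $\mcal N$ is effective on $Z$ and has $\ell\geq0$. Conversely, let $\alpha$ be effective on $Z$ with $\ell=\ell(\alpha)\geq0$, and write $\alpha=\ell(L_1-L_0)+dL_0+eH$. Then $2d=\alpha\cdot H^2\geq0$ on $Z$. For each $k$, write also $\alpha=a_kL_k+b_kL_{k+1}+c_kH$. Then $3c_k=\alpha\cdot L_k\cdot L_{k+1}\geq0$ on $Z_k$. Modulo $H$ we have $L_k=k(L_1-L_0)+L_0$.

If $d>0$, choose $k$ with $k\leq\ell/d\leq k+1$. Then $a_k,b_k\geq0$, so $\alpha\in\mcal N_k$. If $d=0$, then the relation $L_1-L_0=L_{k+1}-L_k-3kH$ gives $c_k=e-3k\ell$ for all $k$. Hence $\ell=0$ and $\alpha\in\R_+H$.
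\end{proof}

\subsection*{Extending the flops}
The next theorem is the key result of this section. The inductive step rests on the positivity of the coefficients in \eqref{eq:key}.

\begin{thm}\label{thm:models}
There are $\Q$-factorial projective fourfolds $X_k$, with $X_0=X$, and small birational morphisms $X_k\lto W_k\longleftarrow X_{k+1}$ such that for all $k\geq0$:
\begin{enumerate}
\item the singular locus of $X_k$ consists of $54$ points of type $\frac1m(1,1,-1,-1)$ for each $m=2,\dots,k+1$,
\item the strict transform of $Z$ lies in the smooth locus of $X_k$ and is the threefold $Z_k$ of Lemma \ref{lem:Z}, and the map $X\dashto X_k$ is an isomorphism at all points of codimension at most $1$ in $Z$ and in $Z_k$,
\item $L_k$, $L_{k+1}$ and $H$ are semiample on $X_k$,
\item $X_k\lto W_k$ is the semiample fibration of $L_{k+1}+H$, and its exceptional locus consists of the $54$ flopping curves $C\subseteq Z_k$, which satisfy
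\begin{equation}\label{eq:degrees}
Z\cdot C=-(k+2),\qquad L_0\cdot C=k+1,\qquad H\cdot C=0,
\end{equation}
\item $X_k\dashto X_{k+1}$ is an $\alpha$-flip if $\alpha\cdot C<0$, and it is $\alpha$-nonpositive if $\alpha\cdot C\leq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that we have constructed $X_k$ satisfying (1) and (2), and that $L_k$ and $H$ are semiample on it. This holds for $k=0$. By (2), restriction of divisors from $X_k$ to $Z_k$ agrees with our identification of $\Pic(X)$ and $\Pic(Z)$.\\[2mm]
{\em Step 1.}
We show that $L_{k+1}$ is semiample on $X_k$. It has nonnegative degree on the curves in $Z_k$ by Lemma \ref{lem:Z}(1), and on all other curves by \eqref{eq:key}. Thus it is nef and big. Since $K_{X_k}\sim-Z_k$, Kawamata-Viehweg vanishing shows that
$$H^0(X_k,aL_{k+1})\lto H^0(Z_k,aL_{k+1})$$
is surjective for all integers $a>0$. Hence the stable base locus of $L_{k+1}$ is disjoint from $Z_k$. By \eqref{eq:key} it is also contained in $Z_k$, so it is empty. This proves (3).\\[2mm]
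{\em Step 2.}
Let $g\colon X_k\lto W_k$ be the semiample fibration of the big divisor $L_{k+1}+H$. A curve $C$ is contracted by $g$ if and only if $L_{k+1}\cdot C=H\cdot C=0$. The nef classes $L_k,L_{k+1},H$ span $N^1(X_k)_\R$, so such a curve has $L_k\cdot C>0$. Then \eqref{eq:key} gives
$$Z\cdot C=-(k+2)L_k\cdot C<0.$$
Therefore $C\subseteq Z_k$, and $C$ is one of the curves in Lemma \ref{lem:Z}(2). In particular $L_k\cdot C=1$, and \eqref{eq:degrees} follows from \eqref{eq:Lk}. This proves (4). The contracted curves span an extremal ray, namely the one cut out by the nef divisor $L_{k+1}+H$.\\[2mm]
{\em Step 3.}
Apply Lemma \ref{lem:flip} to $g$, with $L=L_k$ and $m=k+2$, and let $X_{k+1}$ be the resulting projective variety. The surgery takes place in the smooth locus of $X_k$. It creates $54$ singular points of type $\frac1{k+2}(1,1,-1,-1)$, none of which lies on the strict transform of $Z$, and it restricts to the flop of $Z_k$. Hence $X_{k+1}$ satisfies (1) and (2). It is $\Q$-factorial because it has quotient singularities.

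The morphisms defined by multiples of $L_{k+1}$ and of $H$ factor through $g$. So these two divisors are, up to $\Q$-linear equivalence, pullbacks of semiample $\Q$-divisors on $W_k$. They remain semiample on $X_{k+1}$, and the induction continues.

Finally, every class $\alpha$ differs from $-\frac{\alpha\cdot C}{k+2}Z$ by a linear combination of $L_{k+1}$ and $H$, that is, by a pullback from $W_k$. Since $Z$ is ample over $W_k$ on $X_{k+1}$, this proves (5).
\end{proof}

For $\alpha\in\Pic(X)$, denote by $V_\alpha$ the image of the restriction map $H^0(X,\alpha)\lto H^0(Z,\alpha)$.

\begin{cor}\label{cor:restriction}
Let $\alpha\in\Pic(X)$.
\begin{enumerate}
\item If $\alpha\notin\mcal N$, then $V_\alpha=0$.
\item If $\alpha\in\mcal N$ and $\ell(\alpha)>0$, then $V_\alpha=H^0(Z,\alpha)$.
\item If $\ell(\alpha)=0$, so that $\alpha=\pi^*\beta$ for some $\beta\in\Pic(B)$, then $V_\alpha$ is the pullback of $H^0(B,\beta)$.
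\end{enumerate}
Moreover, $\Eff(X)=\R_+Z+\R_+L_0+\R_+H$, and a class is big if and only if $\ell,p,q>0$.
\end{cor}

\begin{proof}
If $V_\alpha\neq0$, then $\alpha$ is effective on $Z$, and its degree $2\ell(\alpha)$ on a general fibre of $\pi$ is nonnegative. Thus (1) follows from Lemma \ref{lem:Z}(3). Statement (3) holds because $\pi_*\OO_X=\OO_B$.

For (2), choose $k$ with $\alpha\in\mcal N_k$. Then $\alpha$ is a nef and big Weil divisor on $X_k$ which is Cartier near $Z_k$, and $H^1(X_k,\alpha-Z_k)=H^1(X_k,K_{X_k}+\alpha)=0$. Hence restriction from $X_k$ to $Z_k$ is surjective. By Theorem \ref{thm:models}(2), this map is identified with restriction from $X$ to $Z$.

If a nonzero section of $\alpha$ vanishes to order exactly $j$ along $Z$, then $V_{\alpha-jZ}\neq0$, so $\alpha\in\mcal N+\R_+Z$. The last statement now follows from \eqref{eq:ineq}.
\end{proof}

We can now describe the geography of the big cone.

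\begin{thm}\label{thm:geography}
The cones $\mcal N_k$ and $\mcal D_k$ cover the big cone of $X$, and each compact subset of the big cone meets only finitely many of them. Furthermore:
\begin{enumerate}
\item $X\dashto X_k$ is an optimal model of every $\alpha\in\mcal N_k$,
\item there is a divisorial contraction $X_k\lto Y_k$ with exceptional locus $Z_k$, such that $X\dashto Y_k$ is an optimal model of every $\alpha=aL_k+bL_{k+1}+cZ\in\mcal D_k$ with $c>0$; for such a class we have $o_Z(\alpha)=c$.
\end{enumerate}
In both cases $\alpha$ is semiample on its optimal model.
\end{thm}

\begin{proof}
Let $\alpha$ be big. The ratio $q/p$ equals $3k/2$ on $L_k$, so for some $k$ we can write $\alpha=aL_k+bL_{k+1}+cZ$ with $a,b\geq0$. If $c\geq0$, then $\alpha\in\mcal D_k$. If $c<0$, then $\alpha$ lies on the segment joining $aL_k+bL_{k+1}$ to $p(\alpha)L_0+q(\alpha)H$, and hence in the convex cone $\mcal N$. The covering is locally finite since $q\geq\frac32kp$ on $\mcal N_k\cup\mcal D_k$.

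By \eqref{eq:Lk} and \eqref{eq:degrees}, the degree of $L_i$ on a curve contracted by $X_j\lto W_j$ is $j+1-i$. Thus for $j<k$ the classes $L_k,L_{k+1},H$ and $Z$ are nonpositive on these curves. By Theorem \ref{thm:models}(5), the map $X\dashto X_k$ is $\alpha$-nonpositive for all $\alpha\in\mcal N_k\cup\mcal D_k$. Together with Theorem \ref{thm:models}(3), this gives (1).

Let $X_k\lto Y_k$ be the semiample fibration of the big divisor $L_k+L_{k+1}$. A contracted curve is positive on $H$, hence negative on $Z$ by \eqref{eq:key}. So the contracted curves are those in the fibres of $Z_k\lto\PS^1\times\PS^1$, and they cover $Z_k$. The divisors $L_k$ and $L_{k+1}$ descend to semiample $\Q$-Cartier divisors on $Y_k$. By \eqref{eq:key} these span the class group of $Y_k$ over $\Q$, so $Y_k$ is $\Q$-factorial. On $X_k$, the class $\alpha$ is the sum of $cZ_k$ and the pullback of a semiample divisor on $Y_k$, and (2) follows.
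\end{proof}

\section{Finite generation}\label{sec:fingen}

In this section we show that $X$ satisfies $(*)$. We compare a divisorial ring on $X$ with a ring of sections on $Z$. The point is that subtracting multiples of $Z$ does not change the ratio $q/p$, so only finitely many of the cones $\mcal N_k$ are involved.

\begin{thm}\label{thm:fg}
Let $B_1,\dots,B_r$ be $\Q$-divisors on $X$. Assume that either $p(B_i)>0$ for all $i$, or $p(B_i)=0$ for all $i$.

Then the ring $\mathfrak R=R(X;B_1,\dots,B_r)$ is finitely generated.
\end{thm}

\begin{proof}
We may assume that the $B_i$ are integral. For $(n,j)\in\R_+^r\times\R_+$, denote
$$\textstyle\alpha(n,j)=\sum n_iB_i-jZ.$$
{\em Step 1.}
We claim that there is an integer $k_0$ such that every $\alpha(n,j)$ which lies in $\mcal N$ lies in $\mcal N_0\cup\dots\cup\mcal N_{k_0}$.

If $p(\alpha(n,j))=0$, then such a class belongs to $\R_+H\subseteq\mcal N_0$ by \eqref{eq:ineq}. This settles the case where all $p(B_i)$ vanish. In the other case, choose $k_0\geq0$ with $q(B_i)\leq\frac32k_0p(B_i)$ for all $i$. The inequality $q\leq\frac32k_0p$ then holds for all $\alpha(n,j)$, and the claim follows from \eqref{eq:ineq}.\\[2mm]
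{\em Step 2.}
We show that the ring
$$\mathfrak S=\bigoplus_{(n,j)\in\N^{r+1},\ \alpha(n,j)\in\mcal N}H^0\big(Z,\alpha(n,j)\big)$$
is finitely generated. It is a ring because $\mcal N$ is convex. By Step 1, it is the sum of the subrings $\mathfrak S_0,\dots,\mathfrak S_{k_0}$, where $\mathfrak S_k$ consists of the summands with $\alpha(n,j)\in\mcal N_k$.

By Gordan's lemma, the degrees $(n,j)$ occurring in $\mathfrak S_k$ form a finitely generated monoid. Let $M_1,\dots,M_s$ be the divisors $\alpha(n,j)$ attached to its generators. They are basepoint free on $Z_k$, so $R(Z_k;M_1,\dots,M_s)$ is finitely generated. Since $Z$ and $Z_k$ are isomorphic in codimension $1$, this ring surjects onto $\mathfrak S_k$. Thus every $\mathfrak S_k$ is finitely generated, and so is $\mathfrak S$.\\[2mm]
{\em Step 3.}
Filter $\mathfrak R$ by the order of vanishing along $Z$. The associated graded ring is
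$$\gr\mathfrak R=\bigoplus_{(n,j)\in\N^{r+1}}V_{\alpha(n,j)},$$
which is a subring of $\mathfrak S$ by Corollary \ref{cor:restriction}(1). We claim that $\mathfrak S$ is integral over it.

Let $\sigma\in\mathfrak S$ be homogeneous of degree $(n,j)$. If $\ell(\alpha(n,j))>0$, then $\sigma\in\gr\mathfrak R$ by Corollary \ref{cor:restriction}(2). Otherwise $\alpha(n,j)=\pi^*\beta$ for some $\beta\in\Pic(B)$. The morphism $Z\lto B$ is generically finite of degree $2$, and $B$ is normal. Hence the trace and the norm of $\sigma$ are sections of $\beta$ and $2\beta$ on $B$. By Corollary \ref{cor:restriction}(3), they define elements of $\gr\mathfrak R$ of degrees $(n,j)$ and $(2n,2j)$. The characteristic polynomial of $\sigma$ is then a monic equation with coefficients in $\gr\mathfrak R$, which proves the claim.

By Step 2 and the Artin-Tate lemma, $\gr\mathfrak R$ is finitely generated. Lift finitely many homogeneous generators to $\mathfrak R$. The filtration is finite on each graded piece of $\mathfrak R$, so descending induction on the order of vanishing shows that these lifts generate $\mathfrak R$.
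\end{proof}

\begin{cor}\label{cor:gen}
The fourfold $X$ satisfies $(*)$, and every $\Q$-divisor on $X$ is gen.
\end{cor}

\begin{proof}
Big divisors have $p>0$ by Corollary \ref{cor:restriction}, so Theorem \ref{thm:fg} gives $(*)$. For a single $\Q$-divisor $G$, the ring $R(X;G)$ is finitely generated by Theorem \ref{thm:fg} if $p(G)\geq0$, and it equals $\C$ if $p(G)<0$.
\end{proof}

\section{An infinite $D$-MMP}\label{sec:MMP}

We now put the pieces together. The flips of Theorem \ref{thm:models} are negative for a set of big classes with nonempty interior, so the failure of termination is stable under perturbation.

\begin{thm}\label{thm:infinite}
Let $D$ be an $\R$-divisor on $X$ with $\ell(D)\geq p(D)>0$ and $q(D)>0$.

Then $D$ is big, and $X_0\dashto X_1\dashto\cdots$ is an infinite sequence of $D$-flips.
\end{thm}

\begin{proof}
The divisor $D$ is big by Corollary \ref{cor:restriction}. If $C$ is contracted by $X_k\lto W_k$, then \eqref{eq:degrees} gives
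$$D\cdot C=-(k+2)\ell(D)+(k+1)p(D)<0.$$
We conclude by Theorem \ref{thm:models}(5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $D=Z+L_0+H$. Part (1) is Corollary \ref{cor:gen}. Part (2) follows from Theorem \ref{thm:geography}: since $3D=2Z+L_0+L_1$ lies in $\mcal D_0$, the contraction $X\lto Y_0$ is an optimal model of $D$. Part (3) follows from Theorems \ref{thm:infinite} and \ref{thm:models}(1), and $D\cdot C=-1$ by \eqref{eq:degrees}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pair}]
The class $L_0+L_1+H=Z+3L_0+4H$ is very ample. Choose an integer $a>\varepsilon$, let $G$ be a general member of $|a(L_0+L_1+H)|$, and set $A=\frac{\varepsilon}{2a}G$. Since $K_X+Z\sim0$, we have
$$K_X+\Delta\sim_\Q\varepsilon Z+A\sim_\Q\tfrac\varepsilon2(3Z+3L_0+4H).$$
This divisor is big, and it remains big after adding a nef divisor. The three statements follow from Theorem \ref{thm:geography}, Corollary \ref{cor:gen} and Theorem \ref{thm:infinite}.
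\end{proof}

\begin{rem}
The canonical class is positive on the flipping curves, so the inverse maps $X_{k+1}\dashto X_k$ are ordinary flips of terminal fourfolds. Along a klt MMP of general type, Han, Qi and Zhuang \cite{HQZ} bound the Cartier indices of all $\Q$-Cartier Weil divisors. Here the local class groups of $X_k$ have unbounded order, although $K_{X_k}$ is Cartier for all $k$. Thus their bound is not a consequence of finite generation either.
\end{rem}

\begin{cor}
For every $n\geq4$ there is a smooth projective variety of dimension $n$ which satisfies $(*)$ and carries a big divisor with an infinite sequence of flips.
\end{cor}

\begin{proof}
For $n>4$, take $X\times\PS^{n-4}$ and the sum of the pullbacks of $D$ and of a hyperplane. The varieties $X_k\times\PS^{n-4}$ give the flips. A divisorial ring of big divisors on the product is the Segre product of two finitely generated multigraded rings. It is the ring of invariants of a torus acting on their tensor product, hence it is finitely generated.
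\end{proof}

The next result shows that the Picard number in Theorem \ref{thm:main} cannot be lowered. It is a form of the familiar two-ray game.

\begin{thm}\label{thm:ranktwo}
Let $U$ be a $\Q$-factorial projective variety of Picard number at most $2$ which satisfies $(*)$, and let $G$ be a big $\Q$-divisor on $U$.

Then every sequence of $G$-flips terminates.
\end{thm}

\begin{proof}
Let $U=U_0\dashto U_1\dashto\cdots$ be such a sequence. Small maps of $\Q$-factorial projective varieties preserve numerical equivalence \cite[Corollary 2.6]{KKL}, so we may assume that all $U_i$ have Picard number $2$. Fix an ample divisor $A$ on $U$, set $G_t=(1-t)A+tG$, and let $J_i$ be the open interval of those $t\in(0,1)$ for which $G_t$ is ample on $U_i$.

The interval $J_0$ is nonempty. Assume that $J_i$ is nonempty, and let $\tau$ be its right endpoint. The big divisor $G$ is negative on the flipping ray of $U_i$, and it cannot also be negative on the other extremal ray. Hence $\tau<1$, and $G_\tau$ is numerically the pullback of an ample class on the base of the flip. It follows that $J_{i+1}$ is nonempty with left endpoint $\tau$. Thus the $J_i$ are nonempty and pairwise disjoint.

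Since $R(U;A,G)$ is finitely generated, $[0,1]$ is a union of finitely many closed intervals on which all functions $t\mapsto o_\Gamma(G_t)$ are affine. The corresponding functions on $U_i$ differ from these by affine functions, because $U\dashto U_i$ is small. Suppose that the interior of one of these intervals $I$ meets $J_i$. Then on $U_i$ every $o_\Gamma(G_t)$ is nonnegative and affine on $I$, and vanishes at an interior point, so it vanishes on all of $I$. By \cite[Lemma 3.3]{KKL}, a big $\Q$-divisor with finitely generated section ring and with all $o_\Gamma$ equal to zero is semiample. Therefore $I\subseteq\overline{J_i}$. So each $J_i$ contains the interior of one of our finitely many intervals, and the sequence is finite.
\end{proof}

Finally, we look at the face of $\Eff(X)$ along which the chambers accumulate. The following shows that the multigraded finite generation hypothesis in \cite[Theorem 5.4]{KKL} cannot be dropped, even when all divisors are gen.

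\begin{cor}
The effective gen divisor $Z+H$ on $X$ has no optimal model.
\end{cor}

\begin{proof}
Assume that $\vphi\colon X\dashto Y$ is an optimal model of $Z+H$. Let $A$ be the divisor on $X$ obtained by pulling back an ample divisor from $Y$ to a common resolution and pushing it forward to $X$. Then $A$ is big. By the Negativity lemma $\vphi$ is $A$-nonpositive, and $Z$ does not appear in the corresponding exceptional divisor. For $t>0$, the pushforward of $G_t=Z+H+tA$ to $Y$ is ample. Hence $o_Z(G_t)$ is a constant $c$, independent of $t$.

As $t\to0$, we have $\ell(G_t)\to1$, $q(G_t)\to1$ and $0<p(G_t)\to0$. So for every $k\gg0$ there is $t>0$ such that $q(G_t)=\frac32kp(G_t)$ and $\ell(G_t)>p(G_t)$. Then $G_t=aL_k+c'Z$ with $a,c'>0$, and $c'=c$ by Theorem \ref{thm:geography}(2). It follows that all $L_k$ with $k\gg0$ lie in the span of the two classes $(1-c)Z+H$ and $A$. This is impossible, since $L_k,L_{k+1},L_{k+2}$ are linearly independent by \eqref{eq:rec}.
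\end{proof}

\end{document}
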